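\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\N}{\mathbb N}
\newcommand{\Pw}{\mathsf P}
\newcommand{\D}{\mathsf D}
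\newcommand{\CL}{\mathsf{CL}}
\newcommand{\LK}{\mathsf{LK}}
\newcommand{\Frm}{\mathsf{Frm}}
\newcommand{\OD}{\mathsf{OD}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\Rec}{\mathbf{Rec}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\List}{\operatorname{\mathsf{List}}}
\newcommand{\focus}{\operatorname{\mathsf{focus}}}
\newcommand{\admit}{\operatorname{\mathsf{admit}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\nil}{[\,]}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\IS}[1]{\mathrm I\Sigma_{#1}}

\title{Locally Compact Spaces over an Arithmetic Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Taylor related the free model of Abstract Stone Duality (ASD) to computably based locally compact locales, and conjectured that any arithmetic universe can serve as the ``sets'' of a model. We extend his equivalence to every base: the free model of the categorical axioms on an arithmetic universe consists of the locally compact locales over it, it has no new sets, and every locally compact model arises in this way. When equations are allowed as induction hypotheses, the base is enlarged by exactly $\Pi_2$-induction. So the conjecture is true in the first sense and false in the second, and the term model of ASD consists of the computably based locales and maps that are provably so in $\IS2$. Its interpretation in recursion theory is neither full nor faithful, yet every finite diagram of computably based locales is definable up to isomorphism. With the $\omega$-rule the interpretation becomes an equivalence, which extends to all effective quasi-Polish spaces. We also answer de Brecht's question whether some effective quasi-Polish category is a model of ASD.
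\end{abstract}

\tableofcontents

\section*{Introduction}

A \emph{basis} reduces a locally compact space to discrete data, and an \emph{arithmetic universe} is a category in which such data can be manipulated. In this paper we shall show that the locally compact part of any model of ASD is determined by its arithmetic universe, and find out which arithmetic universes occur.

The main theorem of \cite[\S17]{Tay06} states that the free model of ASD is equivalent to the category of computably based locally compact locales. The last remark of that paper conjectures that every arithmetic universe is the category of overt discrete objects of some model. Both statements depend on how the axioms are read. They may be taken \emph{categorically}, as universal properties, or as a \emph{calculus} in which equations may be used as hypotheses, in particular for induction.

For the categorical axioms we shall prove that
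\begin{enumerate}[series=results]
\item for any arithmetic universe $\cA$, the locally compact locales over $\cA$ form a model $\LK(\cA)$, whose overt discrete objects are exactly those of $\cA$ (Theorem~\ref{model}); and
\item this is the free model on $\cA$, and the locally compact objects of any model are of this form (Theorems \ref{classify} and~\ref{free}).
\end{enumerate}

\noindent The calculus turns out to be stronger:
\begin{enumerate}[resume=results]
\item its term model over $\cA$ is $\LK(\cA^+)$, where $\cA^+$ results from adding $\Pi_2$-induction to $\cA$ (Theorem~\ref{main});
\item the conjecture therefore holds for $\cA$ iff this induction is conservative, which fails for the initial arithmetic universe (Corollary~\ref{conjecture}); and
\item the pure calculus describes the computably based locales and maps of the theory $\IS2$, so the functions $\N\to\N$ that it defines are the multiply recursive ones (Theorem~\ref{strength}).
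\end{enumerate}

\noindent In particular, Taylor's equivalence cannot hold for that calculus if ``computable'' has its ordinary meaning. We then repair it and extend it:
\begin{enumerate}[resume=results]
\item every finite diagram of computably based locales is isomorphic to a definable one (Theorem~\ref{import});
\item the construction is uniform, and gives an effective quasi-Polish category that is a model of ASD, as asked for in \cite[\S1]{dB26} (Theorem~\ref{uniform}); and
\item with the $\omega$-rule, the types are exactly the computably based locally compact locales, whilst the contexts are exactly the effective quasi-Polish spaces (Theorem~\ref{omega}).
\end{enumerate}

Several ingredients are old. Retracts of powersets come from Scott \cite{Sco76} and exponentials of locally compact locales from Hyland \cite{Hyl81}. Taylor proved monadicity for these locales over a topos \cite{Tay02}, and showed how to pass from a model to an arithmetic universe \cite{Tay00,Tay05}. The closest later treatment of the locales themselves is Kawai's \cite{Kaw21}. He obtains continuous lattices predicatively by splitting idempotents, and characterises locally compact locales using the double powerlocale. The programme of doing topology in arithmetic universes is due to Vickers \cite{Vic19}, and the difficulty with induction there was studied by Maietti and Vickers \cite{MV12}.

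Sections \ref{s:au}--\ref{s:class} deal with the categorical axioms. Their key is Lemma~\ref{recursion}, which takes the place of equational induction. The calculus only appears in Section~\ref{s:hyp}, and the last two sections compare it with recursion theory.

\section{Arithmetic universes}\label{s:au}

\begin{definition}
In a category with finite products, a (parametrised) \df{list object} on $N$ is an object $\List N$ with constructors $\nil$ and $\cons$ such that, for any $z:\Gamma\to X$ and $s:N\times X\to X$, there is a unique $r:\Gamma\times\List N\to X$ with
\[ r(\gamma,\nil)=z\gamma \quad\text{and}\quad r(\gamma,n\cons w)=s\big(n,r(\gamma,w)\big). \]
An \df{arithmetic universe} is a pretopos that has all list objects \cite{Mai10}, and an \df{arithmetic functor} is one that preserves this structure. We put $\N\equiv\List1$ and write $+$ for concatenation.
\end{definition}

\begin{remark}\label{facts}
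We reason in the internal logic of an arithmetic universe $\cA$, calling subobjects \df{predicates}. The following standard facts are all that we need; see \cite{Mai10,MV12} for this logic.
\begin{enumerate}
\item Predicates are closed under $=,\top,\bot,\land,\lor,\exists$ and obey coherent logic. Functional relations are the graphs of morphisms, and partial equivalence relations have subquotients.
\item Predicates may be proved by induction over lists or numbers, with parameters and with side conditions on those parameters.
\item For any predicate $\xi$ on $N$, possibly with parameters, $\forall n\in\ell.\,\xi n$ is a predicate on $\List N$. We write it as $\ell\subset\xi$, and also use $\ell$ for the predicate of membership of $\ell$.
\item \df{Finite choice}: if $\forall n\in\ell.\,\exists m.\,\rho(n,m)$ then there is a list whose entries are $\rho$-related to the corresponding ones of $\ell$.
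\item The list object on a subquotient $N/{\sim}$ is the subquotient of $\List N$ by the entrywise relation $\sim^*$.
\end{enumerate}
\end{remark}

\begin{warning}\label{noind}
There is no implication or unbounded universal quantifier. An inclusion or equation between two predicates is thus not itself a predicate, and (b) does not apply to it.
\end{warning}

A formula is \df{positive} in a predicate variable $\xi$ if it is built from instances of $\xi$ and predicates of $\cA$ using $\land$, $\lor$, $\exists$ and $\forall n\in\ell$.

\begin{lemma}\label{finitary}
Any positive formula $\Phi$ is monotone, and $\Phi(\xi)\Leftrightarrow\exists\ell\subset\xi.\,\Phi(\ell)$.
\end{lemma}

\begin{proof}
Both parts go by induction on the formula, and monotonicity gives $\Leftarrow$. For $\Rightarrow$, use a singleton for an instance of $\xi$ and $\nil$ for a predicate of $\cA$. The cases $\lor$ and $\exists$ are immediate. For $\land$, concatenate the two lists. For $\forall n\in\ell$, obtain a list of lists by finite choice and concatenate them all.
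\end{proof}

\section{Continuous lattices}\label{s:cl}

An arithmetic universe has no powersets, so we adjoin them formally.

\begin{definition}
For each object $N$ of $\cA$ there is a symbol $\Pw N$. An \df{element} of $\Pw N$ \df{at stage} $I$ is a predicate on $I\times N$, regarded as a subset of $N$ with a parameter in $I$. It is \df{global} if $I=1$. An \df{operator} $c:\Pw N\to\Pw M$ is a positive formula ``$m\in c\xi$'', and two operators are equal if they agree on all elements.

By Lemma~\ref{finitary}, $c$ is determined by its \df{matrix} $m\in c\ell$, which may be any predicate on $\List N\times M$ that is monotone in $\ell$. Operators compose by substitution. The resulting category has finite products, given by $\Pw0$ and $\Pw(N+M)$, and we put $\Sigma\equiv\Pw1$.
\end{definition}

\begin{definition}
The category $\CL(\cA)$ of \df{continuous lattices} is obtained by splitting idempotent operators. The elements of an object $L=(N,e)$ are those $\xi$ with $e\xi=\xi$, ordered by inclusion. A morphism $L\to L'$ is given by any operator that takes elements of $L$ to elements of $L'$, and is determined by its effect on them. We write $L^I$ for the retract of $\Pw(I\times N)$ on which $e$ acts in the second argument. Its elements are the $I$-indexed families of elements of $L$.
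\end{definition}

\begin{remark}\label{intrinsic}
Any family $(a_i)$ in $L$ has joins over predicates $\alpha$ and meets over lists $\ell$:
\[ \bigvee\{a_i\mid\alpha i\}=e\Big(\bigcup_{\alpha i}a_i\Big)
   \qquad\text{and}\qquad
   a_\ell\equiv\bigwedge_{i\in\ell}a_i=e\Big(\bigcap_{i\in\ell}a_i\Big). \]
We shall use the abbreviation $a_\ell$ throughout. Note that $a_{\nil}=\top$ and $a_{\ell+\ell'}=a_\ell\land a_{\ell'}$.

These formulae are positive, so $L$ is an internal lattice in $\CL(\cA)$. It has no other internal lattice structure with the same $\top$ and $\bot$. Indeed, any rival $\land'$ is monotone, so $a\land'b\leq a\land'\top=a$ and likewise $a\land' b\leq b$, whilst $c\leq a,b$ implies $c=c\land'c\leq a\land'b$. Joins are dual.
\end{remark}

\begin{lemma}
$\CL(\cA)$ is cartesian closed.
\end{lemma}

\begin{proof}
The exponential $(\Pw M)^{\Pw N}$ is the retract of $\Pw(\List N\times M)$ that consists of the matrices. Evaluation is $\exists\ell\subset\xi.\,R(\ell,m)$, and the transpose of $c$ takes $\zeta$ to the matrix of $c(\zeta,-)$. These are mutually inverse by Lemma~\ref{finitary}. For retracts, split the idempotent $c\mapsto e'\cdot c\cdot e$.
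\end{proof}

In particular, $\Sigma^{\Pw N}$ consists of the upper subsets of $\List N$ under union and intersection. With $\pi_n\equiv\{\ell\mid n\in\ell\}$, each of its elements is
\begin{equation}\label{normal}
 \Phi=\bigvee\{\pi_\ell\mid\ell\in\Phi\}.
\end{equation}

In spite of Warning~\ref{noind}, recursion into a continuous lattice is possible, and its result is unique. This is because each fact about the result depends on only finitely many facts about the earlier stages.

\begin{lemma}\label{recursion}
Let $z$ be an element of $L$ and $(s_m)_{m:M}$ a family of elements of $L^L$, at any stage. There is a unique family $(r_w)_{w:\List M}$ in $L$ such that
\[ r_{\nil}=z\quad\text{and}\quad r_{m\cons w}=s_m(r_w), \]
and it is given by a formula that is positive in $z$ and $s$.
\end{lemma}

\begin{proof}
Let $w$ have length $k$, and write $w_j$ for its final segment of length $j$, so that $w_{j+1}=m_j\cons w_j$. A \emph{run} for $w$ is a list of lists $\ell_0,\dots,\ell_k$ with
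\[ \ell_0\subset z\quad\text{and}\quad \forall j<k.\ \ell_{j+1}\subset s_{m_j}(\ell_j). \]
Put $n\in r_w$ if $n\in\ell_k$ for some run. Any finite number of runs may be concatenated entrywise, so by finite choice $\ell\subset r_w$ iff $\ell\subset\ell_k$ for some run. The two equations follow from this and Lemma~\ref{finitary}, and they show that $r_w$ lies in $L$.

Let $r'$ be another solution. Given a run, induction on $j\leq k$ proves $\ell_j\subset r'_{w_j}$, so $r_w\subset r'_w$. Conversely, let $n\in r'_w$. By induction on $d\leq k$, there are lists $\ell_{k-d},\dots,\ell_k$ that satisfy the step conditions, with $n\in\ell_k$ and $\ell_{k-d}\subset r'_{w_{k-d}}$. The induction step is Lemma~\ref{finitary} for the formula $\ell\subset s_m(\xi)$. At $d=k$ we have a run, so $n\in r_w$. Both inductions concern predicates of $\cA$.
\end{proof}

\section{Locally compact locales}\label{s:lk}

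\begin{definition}
A \df{frame} will mean a continuous lattice that satisfies the finite distributive law, and a \df{homomorphism} is a morphism of $\CL(\cA)$ that preserves $\top,\bot,\land,\lor$. These form the category $\Frm(\cA)$. Its opposite is the category $\LK(\cA)$ of \df{locally compact locales over $\cA$}, and we write $\cO X$ for the frame of $X$.
\end{definition}

\begin{lemma}\label{joins}
Homomorphisms preserve all joins, and meets over lists. In a frame, $a\land(-)$ preserves all joins.
\end{lemma}

\begin{proof}
For meets and joins over a list, the two sides of the required equation obey the same recursion, so they agree by Lemma~\ref{recursion}. For a join over $\alpha$, both sides are positive in $\alpha$, so Lemma~\ref{finitary} reduces the question to lists.
\end{proof}

Hence $\Sigma$ is the initial frame, the unique homomorphism $!:\Sigma\to G$ being $\sigma\mapsto\bigvee\{\top\mid\sigma\}$. Our main tool is to let the truth values of an operator lie in any frame instead of $\Sigma$.

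\begin{lemma}\label{values}
Each frame $G$ gives an endofunctor $G[-]$ of $\CL(\cA)$ that preserves finite products and order, with $G[\Pw N]=G^N$ and
\[ (G[c]\,a)_m=\bigvee\{a_\ell\mid m\in c\ell\}. \]
We have $G[\Sigma]=G$ as lattices, and $\Sigma[-]$ is the identity. Any homomorphism $h:G\to H$, applied pointwise, gives a natural transformation $h[-]:G[-]\to H[-]$.
\end{lemma}

\begin{proof}
For any list $p$,
\begin{equation}\label{meet}
 (G[c]\,a)_p=\bigvee\{a_\ell\mid p\subset c\ell\}.
\end{equation}
Indeed, both sides are $\top$ when $p=\nil$. Passing from $p$ to $m\cons p$ takes the meet of each side with $(G[c]\,a)_m$, by distributivity and $a_\ell\land a_{\ell'}=a_{\ell+\ell'}$. So Lemma~\ref{recursion} applies. It follows that
\[ (G[c']\,G[c]\,a)_k=\bigvee\{a_\ell\mid\exists p\subset c\ell.\ k\in c'p\}=(G[c'\cdot c]\,a)_k. \]
The claims about identities, projections, order and $\Sigma$ may be read off from the definition, and naturality is Lemma~\ref{joins}. All of this extends to retracts.
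\end{proof}

\begin{lemma}\label{points}
For any continuous lattice $L$, $\Sigma^L$ is a frame, and homomorphisms $\Sigma^L\to G$ correspond to global elements of $G[L]$, naturally in $L$ and $G$.
\end{lemma}

\begin{proof}
The lattice operations on $\Sigma^L$ are pointwise, so it is a frame and each $\Sigma^c$ is a homomorphism. Let $L=\Pw N$. By \eqref{normal}, a homomorphism $h$ is determined by the family $a_n\equiv h\pi_n$. Conversely, any $a$ gives $\Phi\mapsto\bigvee\{a_\ell\mid\ell\in\Phi\}$. This takes $\pi_n$ to $a_n$ and preserves $\top$ and joins. It also preserves $\land$, by distributivity and because the $\Phi$ are upper. It takes $\Sigma^c\pi_m=\{\ell\mid m\in c\ell\}$ to $(G[c]\,a)_m$, so the bijection is natural, and therefore passes to retracts.
\end{proof}

\begin{corollary}\label{embed}
Taking $L$ to the locale with frame $\Sigma^L$ embeds $\CL(\cA)$ as a full subcategory of $\LK(\cA)$, preserving finite products.
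\end{corollary}

\begin{proof}
Products are preserved because $G[-]$ preserves them. Global elements of $(\Sigma^L)^N$ are the morphisms $c:L\to\Pw N$, and $c$ corresponds to the homomorphism $\Sigma^c$. Again this passes to retracts.
\end{proof}

From now on we regard continuous lattices as locales. The next result provides the product of any two locales.

\begin{lemma}\label{coproduct}
For frames $G$ and $F$, $G[F]$ is their coproduct in $\Frm(\cA)$, with injections
\[ \iota\equiv G[\,!\,]:G\to G[F]\quad\text{and}\quad\kappa\equiv{!}[F]:F\to G[F]. \]
\end{lemma}

\begin{proof}
Since $G[-]$ preserves products and order, it carries the distributive lattice structure of $F$ to one on $G[F]$, which is the intrinsic one by Remark~\ref{intrinsic}. Then $\iota$ is a homomorphism by functoriality, and $\kappa$ by naturality.

Let $F=(N,e)$, and let $g:G\to H$ and $f:F\to H$ be homomorphisms. Define
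\[ u\theta\equiv\bigvee_{\ell:\List N}g(\theta_\ell)\land f(e\ell). \]
For any $c:\Pw M\to F$ and $a$ in $G^M$, we have $cp=\bigvee\{e\ell\mid\ell\subset cp\}$, so \eqref{meet} gives
\[ u(G[c]\,a)=\bigvee_{p:\List M}g(a_p)\land f(cp). \]
Taking $c$ to be $\top$ or $\bot$, with $M=0$, shows that $u$ preserves them. Taking $c$ to be a binary lattice operation $\odot$, with $M=N+N$, gives
\[ u(\theta\odot\theta')=\bigvee_{p,q}g(\theta_p)\land g(\theta'_q)\land\big(f(ep)\odot f(eq)\big)=u\theta\odot u\theta', \]
where the case of $\lor$ uses $\theta_{\nil}=\theta'_{\nil}=\top$. Taking $c$ to be $!$ gives $u\cdot\iota=g$. Also $u(\kappa\phi)=\bigvee\{f(e\ell)\mid\ell\subset\phi\}=f\phi$.

For uniqueness it is enough to show that $\theta=\bigvee_\ell\iota(\theta_\ell)\land\kappa(e\ell)$ in $G[F]$. For $a$ in $G$ and $\phi$ in $F$, write $a*\phi$ for the family $n\mapsto a\land{!}(\phi n)$. In the case $G=\Sigma$, Lemma~\ref{joins} gives
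\[ \sigma*\phi\ \leq\ e(\sigma*\phi)\ =\ {!}\sigma\land\phi. \]
These are relations between morphisms $\Sigma\times F\to\Pw N$. Applying $G[-]$ to them and evaluating at $(a,\kappa\phi)$,
\[ a*\phi\ \leq\ G[e](a*\phi)\ =\ \iota a\land\kappa\phi. \]
Now the equation $\theta=G[e]\theta$ says that $\theta$ is the join in $G^N$ of the $\theta_\ell*e\ell$. Hence
\[ \theta_\ell*e\ell\ \leq\ \iota(\theta_\ell)\land\kappa(e\ell)\ \leq\ G[e]\theta\ =\ \theta, \]
and $\theta$ is also the least upper bound of the middle terms.
\end{proof}

\begin{proposition}\label{monadic}
$\LK(\cA)$ has finite products, and the exponential $\Sigma^X$ is the continuous lattice $\cO X$. The functor $\Sigma^{(-)}:\LK(\cA)^{\mathrm{op}}\to\LK(\cA)$ is monadic, and idempotents split.
\end{proposition}

\begin{proof}
By Lemmas \ref{points} and~\ref{coproduct}, maps $\Gamma\times X\to\Sigma$ and maps $\Gamma\to\cO X$ both correspond to global elements of $(\cO\Gamma)[\cO X]$. This is natural in $\Gamma$ and $X$, since the homomorphisms $h[F]$ and $G[h]$ commute with the injections. So $\Sigma^{(-)}$ is the forgetful functor $\Frm(\cA)\to\CL(\cA)$ followed by the full embedding. It is adjoint to itself and reflects isomorphisms.

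Suppose that a pair of homomorphisms $F\rightrightarrows G$ has a split coequaliser $q:G\to Q$ in $\LK(\cA)$. As a retract of $G$, $Q$ is a continuous lattice. Split coequalisers are preserved by finite powers, so $Q$ inherits a distributive lattice structure, for which $q$ is the coequaliser of internal lattices. Being monotone and split epi, $q$ preserves greatest and least elements, so this structure is the intrinsic one. Beck's theorem now applies. The splitting of an idempotent $h$ is the case of the pair $(\id,h)$.
\end{proof}

\section{Sets and recursion}\label{s:sets}

Here are the axioms of \cite[\S\S3--4]{Tay06} in categorical form. We use the $\lambda$-calculus as notation for products and exponentials.

\begin{definition}\label{defmodel}
Let $\cS$ be a category with finite products and an internal distributive lattice $\Sigma$ all of whose powers $\Sigma^X$ exist. An object $N$ is \df{overt discrete} if there are maps $\exists:\Sigma^N\to\Sigma$ and $({=}):N\times N\to\Sigma$ with
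\[ \phi n\leq\exists\phi,\qquad\exists(\lambda n.\sigma)\leq\sigma,\qquad(n=n)\Leftrightarrow\top,\qquad(n=m)\land\phi n\leq\phi m. \]
We call $\cS$ a \df{model} if
\begin{enumerate}
\item $\Sigma^{(-)}:\cS^{\mathrm{op}}\to\cS$ is monadic and idempotents split;
\item the \df{Phoa principle} $F\sigma\Leftrightarrow F\bot\lor(\sigma\land F\top)$ holds for $F:\Sigma^\Sigma$;
\item each overt discrete $N$ has a list object in $\cS$, which is overt discrete; and
\item the \df{Scott principle} $\Phi\xi\Leftrightarrow\exists\ell.\,\Phi\ell\land(\ell\subset\xi)$ holds for $\Phi:\Sigma^{\Sigma^N}$, for each such $N$.
\end{enumerate}
A \df{morphism of models} preserves finite products, the lattice $\Sigma$, its powers and these list objects. We write $\OD(\cS)$ for the full subcategory of overt discrete objects.
\end{definition}

\begin{remark}\label{known}
We take two results about models from Taylor's earlier work.
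\begin{enumerate}
\item \cite{Tay02} The unit $X\to\Sigma^{\Sigma^X}$ is the equaliser that consists of the \df{primes}: those $P$ with $\cF P\Leftrightarrow P\big(\lambda x.\cF(\lambda\phi.\phi x)\big)$ for a variable $\cF$. A map $E:\Sigma^X\to\Sigma^X$ is a \df{nucleus} if $E\big(\lambda x.\cF(\lambda\phi.\phi x)\big)=E\big(\lambda x.\cF(\lambda\phi.E\phi x)\big)$. For each nucleus there are $i:\{X\mid E\}\to X$ and $I$, unique up to isomorphism, with $\Sigma^i\cdot I=\id$ and $I\cdot\Sigma^i=E$. Here $i$ is the equaliser that consists of the \df{admissible} $x$: those with $\phi x\Leftrightarrow E\phi x$ for a variable $\phi$.
\item \cite{Tay00} $\OD(\cS)$ is a pretopos. Its predicates on $N$ are the maps $N\to\Sigma$, and its logic is given by the lattice operations, $\exists$ and $=$. So by axiom (c) it is an arithmetic universe.
\end{enumerate}
\end{remark}

Returning to $\LK(\cA)$, let $\D N$ be the locale with frame $\Pw N$, where morphisms of $\cA$ act by inverse image.

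\begin{lemma}\label{discrete}
$\D:\cA\to\LK(\cA)$ is full and faithful and preserves finite products, and each $\D N$ is overt discrete. Maps $\Gamma\times\D N\to X$ are the $N$-indexed families of homomorphisms $\cO X\to\cO\Gamma$, and maps from $\D I$ to a continuous lattice are its elements at stage $I$.
\end{lemma}

\begin{proof}
A homomorphism $h:\Pw M\to\Pw N$ preserves joins, so it is inverse image along the relation $n\in h\{m\}$. Preservation of $\top$ and $\land$ says that this relation is functional. Lemma~\ref{coproduct} gives $\cO(\Gamma\times\D N)=(\cO\Gamma)^N$, whence the claims about products and families. The one about elements is Lemma~\ref{points} with $G=\Pw I$. Finally, $\Sigma^{\D N}=\Pw N$, and the quantifier and equality of $\cA$ satisfy the four laws on elements.
\end{proof}

The converse adapts the first argument of \cite[\S9]{Tay06}.

\begin{lemma}\label{nonew}
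Every overt discrete object $X$ of $\LK(\cA)$ is isomorphic to some $\D Q$.
\end{lemma}

\begin{proof}
Let $\cO X=(N,e)$, and for $b:\List N$ put $\beta^b\equiv eb$ and $A_b\phi\equiv(b\subset\phi)$. Lemma~\ref{finitary} gives the basis expansion
\begin{equation}\label{basis}
 \phi x\Leftrightarrow\exists b.\,A_b\phi\land\beta^bx.
\end{equation}
Write $\{x\}\equiv\lambda y.(x=y)$ and $b\Vdash x\equiv A_b\{x\}\land\beta^bx$. Expanding $\{x\}$ shows that
\[ \exists b.\,b\Vdash x\qquad\text{and}\qquad (b\Vdash x)\land(b\Vdash y)\ \leq\ A_b\{x\}\land\beta^by\ \leq\ (x=y). \]
So $b\sim b'\equiv\exists x.\,(b\Vdash x)\land(b'\Vdash x)$ is a partial equivalence relation. By Lemma~\ref{discrete} it is a predicate of $\cA$, and has a subquotient $Q$ there. The relation $\rho(q,x)\equiv\exists b.\,(q=[b])\land(b\Vdash x)$ is total and single-valued in both directions. Hence
\[ \xi\mapsto\lambda x.\exists q.\,\rho(q,x)\land\xi q\quad\text{and}\quad\phi\mapsto\lambda q.\exists x.\,\rho(q,x)\land\phi x \]
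are inverse morphisms between $\Pw Q$ and $\cO X$. Being order isomorphisms, they are homomorphisms. (The Frobenius law for $\exists x$, used here, follows from the Phoa principle, which is Lemma~\ref{finitary} for $\Pw1$.)
\end{proof}

\begin{lemma}\label{lists}
$\D(\List M)$ is the list object on $\D M$ in $\LK(\cA)$.
\end{lemma}

\begin{proof}
In terms of frames, we are given homomorphisms $z:F\to G$ and $h_m:F\to F$ for $m:M$. We need a unique family of homomorphisms with $r_{\nil}=z$ and $r_{m\cons w}=r_w\cdot h_m$. Uniqueness is Lemma~\ref{recursion} in $G^F$.

For existence, use that lemma in $F^F$ to define $k_{\nil}=\id$ and $k_{m\cons v}=h_m\cdot k_v$. The families $k_v(a\land b)$ and $k_va\land k_vb$ obey the same recursion in $F$, so they are equal. The other operations are similar, so $k_v$ is a homomorphism. The families $k_{v+[m]}$ and $k_v\cdot h_m$ also obey the same recursion in $v$. Hence we may put $r_w\equiv z\cdot k_v$, where $v$ is the reverse of $w$.
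\end{proof}

This proves Taylor's conjecture for the categorical axioms.

\begin{theorem}\label{model}
For every arithmetic universe $\cA$, the category $\LK(\cA)$ is a model, and $\D:\cA\to\OD(\LK(\cA))$ is an equivalence.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{monadic} and Lemmas \ref{discrete}--\ref{lists}. The Phoa and Scott principles are equations between morphisms of continuous lattices, so they may be checked on elements. There they are the formula for evaluation.
\end{proof}

\begin{examples}\label{examples}
\leavevmode
\begin{enumerate}
\item Over $\Set$ we recover the usual continuous lattices and locally compact locales.
\item Let $\Rec$ consist of the recursively enumerable (r.e.) partial equivalence relations on $\N$ and the r.e.\ functional relations between them. Then $\LK(\Rec)$ is the category of \df{computably based locally compact locales}. By this we mean those with a lattice basis $(\beta^n,A_n)$, indexed by $\N$ with computable operations, for which $A_n\beta^m$ is r.e.; the maps are those with r.e.\ matrices \cite[\S\S6, 11, 16]{Tay06}.

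Indeed, such a basis makes the frame a retract of $\Pw\N$, by $\phi\mapsto\{n\mid A_n\phi\}$ and $\xi\mapsto\bigvee\{\beta^n\mid\xi n\}$, and the idempotent has an r.e.\ matrix. Conversely, \eqref{basis} is a basis, which becomes a lattice basis on adding formal unions and intersections \cite[\S8]{Tay06}. The bases of \cite[\S2]{Tay06} are the special case $A_n\phi\equiv(\beta^n\ll\phi)$.
\end{enumerate}
\end{examples}

\section{The sets determine the spaces}\label{s:class}

Now let $\cS$ be any model and $\cE\equiv\OD(\cS)$. Write $\cR\subset\cS$ for the full subcategory of retracts of the $\Sigma^N$ with $N$ in $\cE$. We call $X$ \df{locally compact} if $\Sigma^X$ lies in $\cR$. Any object with an effective basis in the sense of \cite[\S6]{Tay06} has this property, by the formulae in Example~\ref{examples}(b).

\begin{lemma}
$\cR$ is closed under finite products and $\Sigma^{(-)}$, and $\Pw N\mapsto\Sigma^N$ extends to an equivalence $\CL(\cE)\simeq\cR$.
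\end{lemma}

\begin{proof}
We have $\Sigma^N\times\Sigma^M\cong\Sigma^{N+M}$, and the Scott principle makes $\Sigma^{\Sigma^N}$ a retract of $\Sigma^{\List N}$. A positive formula may be read as a term of $\cS$, and so gives a map $\Sigma^N\to\Sigma^M$. By Remark~\ref{known}(b), this acts on maps $I\to\Sigma^N$ just as the operator acts on elements. Conversely, the Scott principle says that any $c:\Sigma^N\to\Sigma^M$ satisfies $c\xi m\Leftrightarrow\exists\ell.\,c\ell m\land(\ell\subset\xi)$. So $c$ arises from an operator and is determined by its action on elements. The functor is therefore full and faithful, and it extends to retracts since idempotents split.
\end{proof}

\begin{theorem}\label{classify}
The locally compact objects of any model $\cS$ form a submodel. It is equivalent to $\LK(\OD(\cS))$, the frame of $X$ being $\Sigma^X$.
\end{theorem}

\begin{proof}
The monad $\Sigma^{\Sigma^{(-)}}$ restricts to $\cR$, where it depends only on that category and its object $\Sigma$. By monadicity of $\cS$, the locally compact objects are dual to the algebras in $\cR$. By Proposition~\ref{monadic}, $\LK(\cE)$ is dual to the algebras in $\CL(\cE)$. The Lemma identifies these categories of algebras, compatibly with their carriers.

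The locally compact objects include $\cE$, and are closed under $\Sigma^{(-)}$ because $\cR$ is. If $\Sigma^X$ and $\Sigma^Y$ are retracts of $\Sigma^N$ and $\Sigma^M$ then $\Sigma^{X\times Y}$ is a retract of $\Sigma^{N\times Y}$, and so of $\Sigma^{N\times M}$.
\end{proof}

\begin{theorem}\label{free}
$\LK(\cA)$ is the free model on $\cA$. That is, any arithmetic functor $K:\cA\to\OD(\cS)$ extends to a morphism of models $J:\LK(\cA)\to\cS$, uniquely up to isomorphism. If $K$ reflects inclusion of predicates then $J$ is faithful.
\end{theorem}

\begin{proof}
Every construction in Sections \ref{s:cl}--\ref{s:sets} was given by positive formulae, and arithmetic functors preserve these. So applying $K$ to objects and matrices gives a morphism $\LK(\cA)\to\LK(\cE)$, which we follow by the inclusion of Theorem~\ref{classify}. Maps are determined by their matrices, whence the last part.

Any extension $J$ takes $\Pw N=\Sigma^{\D N}$ to $\Sigma^{KN}$. It takes the operator with matrix $R$, which is the term $\lambda\xi m.\exists\ell.\,R(\ell,m)\land(\ell\subset\xi)$, to the one with matrix $KR$. So $J$ is determined on $\CL(\cA)$. Then $\Sigma^{JX}\cong J(\Sigma^X)$ determines it everywhere, by Theorem~\ref{classify}.
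\end{proof}

\section{Equational hypotheses}\label{s:hyp}

The calculus in \cite[\S4]{Tay06} allows an equation between terms of any type to be an induction hypothesis. At type $\Sigma^\N$, such an equation says that two r.e.\ sets coincide, so we should expect a connection with $\Pi_2$-induction. We treat the pure calculus and its relative version together.

\begin{definition}
A \df{base} is a coherent theory $T_0$ of one of two kinds.
\begin{enumerate}
\item An \emph{arithmetical} base has one sort $\N$ and a symbol for each primitive recursive definition. Its axioms are the defining equations, $0\neq n+1$, and any further set $\Theta$ of coherent sequents. It is \emph{pure} if $\Theta$ is empty.
\item The base of a small arithmetic universe $\cA$ has its objects, morphisms and predicates as sorts and symbols. Its axioms are the coherent sequents that hold in $\cA$.
\end{enumerate}
A \df{$\Pi_2$-formula} is one of the form $\forall\vec x.(\sigma\to\tau)$ with $\sigma$ and $\tau$ coherent. Let $T$ be the \emph{classical} first order theory that adds to $T_0$ induction over $\N$ for all $\Pi_2$-formulae, with parameters.
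\end{definition}

For the pure base, $T$ is a definitional extension of $\mathrm I\Pi_2$, which is the same theory as $\IS2$ \cite[Chapter~I]{HP93}.

\begin{notation}
Let $T'$ be a classical extension of $T_0$, possibly with new constants, that has induction for coherent formulae. The objects of $\Def(T')$ are sorts equipped with coherent formulae that $T'$ proves to be partial equivalence relations. Its morphisms are the provably functional coherent relations, up to provable equivalence.

For a structure $\fM\models T$, $\Def(\fM)$ uses the complete theory of $\fM$ with a constant for each element. Thus $\Rec$ is $\Def$ of the standard model of arithmetic. For the base of $\cA$ we put $\cA^+\equiv\Def(T)$.
\end{notation}

\begin{lemma}\label{def}
$\Def(T')$ is an arithmetic universe.
\end{lemma}

\begin{proof}
The sorts are closed under binary products and sums, by coding in the arithmetical case. So this is the classifying pretopos of the coherent consequences of $T'$ \cite[A3.3, D1.4]{Joh02}.

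Coherent formulae are closed in $T'$ under quantification over the entries of a list. In the arithmetical case this is $\Sigma_1$-collection. In the other, the predicate $\ell\subset\xi$ of $\cA$ implies that all entries satisfy $\xi$, and the converse follows by induction on the length of a final segment.

The list object on $(N,\sim)$ is then $(\List N,\sim^*)$. The graph of a recursively defined map says that there is a list of its successive values along $w$. Induction on $j$ up to the length of $w$ shows that the first $j$ values exist, that they are unique up to equivalence for equivalent arguments, and that they agree with any other solution. Each of these inductions is on a coherent formula with parameters.
\end{proof}

\begin{definition}
The \df{calculus} over $T_0$ has as types the sorts, $1$, $\Sigma$, $X\times Y$, $\Sigma^X$, $\{X\mid E\}$ for a nucleus $E$, and $\List N$ for overt discrete $N$. The conditions on $E$ and $N$ must be derived without parameters or hypotheses. We identify $\List1$ with the sort $\N$ and, for the base of $\cA$, the list type of each sort with its list object in $\cA$.

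A \df{context} is a finite list of typed variables and equations. A variable may only be bound if no hypothesis mentions it. The rules are:
\begin{enumerate}
\item equational logic, the $\lambda$-calculus for these types, the lattice laws, the Phoa and Scott principles, the laws of $\exists$ and $=$ on sorts and list types, and the axioms of $T_0$;
\item for $P$ prime in the context, a term $\focus P$ with $\phi(\focus P)\Leftrightarrow P\phi$, and $\focus(\lambda\phi.\phi a)=a$;
\item the maps $i$ and $I$ and their equations from Remark~\ref{known}(a) and, for $a$ admissible in the context, a term $\admit a$ with $i(\admit a)=a$;
\item recursion over lists at all types, and \df{equational induction}:
\[ \frac{\Gamma\vdash a(\nil)=b(\nil)\qquad\Gamma,\ n,\ w,\ a(w)=b(w)\ \vdash\ a(n\cons w)=b(n\cons w)}{\Gamma,\ w\ \vdash\ a(w)=b(w)}. \]
\end{enumerate}
The \df{term model} $\cS(T_0)$ consists of the types and the terms in contexts without hypotheses, modulo derivable equality. It is a model, since (b) and (c) are the symbolic form of Definition~\ref{defmodel}(a) \cite[\S\S8--10]{Tay02}.
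\end{definition}

\begin{remark}
The pure base gives the calculus of \cite{Tay06}. List types are primitive here for convenience, but they are definable by \cite{Tay05}. Some presentations of ASD, cf.\ \cite{BT09}, also have two Gentzen-style rules:
\[ \frac{\Gamma,\ \sigma\Leftrightarrow\top\ \vdash\ \alpha\leq\beta}{\Gamma\ \vdash\ \sigma\land\alpha\leq\beta}
\qquad\qquad
\frac{\Gamma,\ \sigma\Leftrightarrow\bot\ \vdash\ \alpha\leq\beta}{\Gamma\ \vdash\ \alpha\leq\sigma\lor\beta}. \]
We prove soundness with these rules and completeness without them, so our results hold either way.
\end{remark}

Hypotheses cannot be interpreted by equalisers, as these need not be locally compact. We use generalised elements instead.

\begin{lemma}\label{sound}
For any $\fM\models T$, the calculus has a sound interpretation in $\LK(\Def(\fM))$, in which each coherent formula denotes the predicate that it defines in $\fM$.
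\end{lemma}

\begin{proof}
Types denote objects, by Theorem~\ref{model}. A context $\Gamma$ denotes a presheaf: $\Gamma(\Delta)$ is the set of maps $\gamma$ from $\Delta$ to the product of the types of its variables that satisfy its hypotheses. A term of type $X$ assigns to each such $\gamma$ a map $\Delta\to X$, naturally in $\Delta$.

Given $\gamma$, a term with an additional variable $y:Y$ yields a map out of $\Delta\times Y$. Abstraction and recursion are interpreted by applying the universal properties to such maps, and $\focus$ and $\admit$ by factoring through the equalisers of Remark~\ref{known}(a). Naturality and the equations follow from the same universal properties. For the Gentzen rules, the idempotents $\sigma\land(-)$ and $\sigma\lor(-)$ on $\cO\Delta$ split to give quotient frames in which $\sigma$ becomes $\top$ and $\bot$ respectively. The premise there is the conclusion on $\Delta$.

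It remains to justify induction. Fix $\gamma\in\Gamma(\Delta)$. By Lemma~\ref{discrete}, $a$ and $b$ denote families of homomorphisms indexed by $w$. Their matrices $R(w,\ell,m)$ and $R'(w,\ell,m)$ are coherent formulae with parameters in $\fM$. So
\[ \pi(k)\ \equiv\ \forall w\,\ell\,m.\ \big(\mathrm{length}(w)=k\land(R\lor R')\ \to\ R\land R'\big) \]
is a $\Pi_2$-formula. The first premise gives $\pi(0)$. Suppose that $\pi(k)$ holds in $\fM$, and take elements $n$ and $w$ of $\fM$, where $w$ has length $k$. These are global elements in $\Def(\fM)$, and $(\gamma,n,w)$ satisfies the hypothesis of the second premise. So the matrices agree at $n\cons w$, which proves $\pi(k+1)$. By induction in $\fM$, $R$ and $R'$ define the same relation there, and hence the same predicate of $\Def(\fM)$.
\end{proof}

The converse is a Henkin construction. The calculus has no negation, so we keep account of false propositions on the right of an inequality.

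\begin{lemma}\label{henkin}
If $T\vdash\sigma\to\tau$, where $\sigma$ and $\tau$ are coherent, then the calculus derives $\sigma\leq\tau$.
\end{lemma}

\begin{proof}
A \emph{condition} $(\Gamma;\alpha,\beta)$ is a context with two propositions for which $\Gamma\vdash\alpha\leq\beta$ is not derivable. It may be extended in three ways.
\begin{enumerate}[label=(\roman*)]
\item For any proposition $\rho$ in $\Gamma$, either $(\Gamma;\alpha\land\rho,\beta)$ or $(\Gamma;\alpha,\beta\lor\rho)$ is a condition, by distributivity.
\item If $\Gamma\vdash\alpha\leq\beta\lor\exists x.\rho$ then $(\Gamma,x;\alpha\land\rho,\beta)$ is a condition, by the Frobenius law.
\item Given a $\Pi_2$-formula $\pi(n)\equiv\forall\vec x.(\mu_n\to\nu_n)$ with parameters in $\Gamma$, let $\pi'(n)$ be the inequality $(\lambda\vec x.\,\alpha\land\mu_n)\leq(\lambda\vec x.\,\beta\lor\nu_n)$, which is an equation of the calculus. If $\Gamma\vdash\pi'(0)$ is not derivable then
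\[ (\Gamma,\vec x;\ \alpha\land\mu_0,\ \beta\lor\nu_0) \]
is a condition. If $\Gamma,n,\pi'(n)\vdash\pi'(n+1)$ is not derivable then so is
\[ (\Gamma,n,\pi'(n),\vec x;\ \alpha\land\mu_{n+1},\ \beta\lor\nu_{n+1}). \]
If both are derivable then $\Gamma,n\vdash\pi'(n)$ by equational induction, and we make no change.
\end{enumerate}

Suppose that $(\vec y;\sigma,\tau)$ is a condition, where $\vec y$ are the free variables. Restrict to a countable part of the language that contains the proof of $\sigma\to\tau$. Form a chain of extensions in which each of the three tasks, for each formula in the variables that get introduced, is attended to infinitely often.

Call $\rho$ \emph{true} if $\Gamma\vdash\alpha\leq\beta\lor\rho$ at some stage. Then each $\alpha$ is true and no $\beta$ is, and truth is closed under conjunction and derivable consequence. By (i), a true disjunction has a true disjunct, and by (ii), a true existential formula has a true instance. So the first order terms in the variables, modulo true equalities, form a structure $\fM$ in which a coherent formula holds iff it is true.

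This satisfies the axioms of $T_0$ in our part of the language. Moreover $\pi(t)$ holds in $\fM$ whenever $\pi'(t)$ is derivable at some stage. In the three cases of (iii), therefore, $\pi(0)$ fails, or $\pi(n)$ holds but $\pi(n+1)$ fails, or $\pi$ holds everywhere. So $\fM$ satisfies the induction axioms too. But $\sigma$ holds in $\fM$ and $\tau$ does not, which is a contradiction.
\end{proof}

\begin{proposition}\label{K}
The calculus derives exactly the coherent sequents that $T$ proves. Hence there is a faithful morphism of models $J:\LK(\Def(T))\to\cS(T_0)$ that respects the sorts and symbols.
\end{proposition}

\begin{proof}
A derivable sequent holds in every $\fM\models T$ by Lemma~\ref{sound}, so $T$ proves it by G\"odel's completeness theorem. Lemma~\ref{henkin} is the converse. We therefore have a pretopos functor $K:\Def(T)\to\OD(\cS(T_0))$ that reflects inclusion of predicates. It preserves the list objects of sorts, by the definition of the calculus or by the usual coding of lists as numbers. So it preserves quantification over lists, which asserts a list of witnesses. Then it preserves all list objects, by Remark~\ref{facts}(e). Now apply Theorem~\ref{free}.
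\end{proof}

\section{Every term has a matrix}\label{s:normal}

Call a type \df{standard} if it is isomorphic to a value of $J$. Having fixed such isomorphisms, call a term standard if it is $J$ of a morphism. Standard terms need no hypotheses, and are closed under substitution, pairing, application, abstraction and recursion.

A term such as $\focus P$ that is formed under hypotheses need not be standard. Its system of neighbourhoods will be, however.

\begin{definition}
Let $\Gamma\vdash t:X$, where $X$ and the types of the variables $\vec x$ of $\Gamma$ are standard. We call $t$ \df{tame} if there is a standard term $U_t(\vec x):\Sigma^{\Sigma^X}$ such that
\[ \Gamma,\ \phi:\Sigma^X\ \vdash\ \phi t\Leftrightarrow U_t\phi. \]
\end{definition}

\begin{lemma}\label{closed}
A tame term in a context without hypotheses is standard.
\end{lemma}

\begin{proof}
Here $U_t=Ju$ is prime. Primality is an equation and $J$ is faithful, so $u$ is prime too. Then $u=\lambda\phi.\phi t'$ for some morphism $t'$ of $\LK(\Def(T))$, and $t=\focus U_t=Jt'$.
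\end{proof}

\begin{lemma}\label{tame}
Every type is standard and every term is tame.
\end{lemma}

\begin{proof}
We use simultaneous induction on derivations. The sorts are standard and $J$ preserves products and powers of $\Sigma$. A nucleus $E$ is standard by Lemma~\ref{closed}, and comes from a nucleus by faithfulness. So $\{X\mid E\}$, $i$ and $I$ are standard, by the uniqueness in Remark~\ref{known}(a). In the same way, an overt discrete type $N$ comes from an overt discrete object, so $\List N$ and its constants are standard.

Variables are tame. If $g$ is standard and $s$ and $t$ are tame, then
\[ \phi\big(g(s,t)\big)\Leftrightarrow U_s\big(\lambda y.\,U_t(\lambda y'.\,\phi(g(y,y')))\big). \]
This and its analogues for other arities deal with pairs, projections, application and all of the constants. Substitution is similar: $\phi(t[s/y])\Leftrightarrow U_s(\lambda y.\,U_t\phi)$.

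If $\Gamma,y\vdash t:\Sigma$ then no hypothesis mentions $y$, so $\Gamma\vdash\lambda y.t=\lambda y.\,U_t(\id)$, and the right hand side is standard. Other abstractions reduce to this one by uncurrying. Next,
\[ \phi(\focus P)\Leftrightarrow U_P(\lambda Q.\,Q\phi)\qquad\text{and}\qquad\phi(\admit a)\Leftrightarrow U_a(I\phi). \]
Finally, let $r$ be defined in $\Gamma$ by recursion from $z$ and $s(n,w,y)$. Define a standard term $V$ by recursion at type $\Sigma^{\Sigma^X}$:
\[ V(\nil)\equiv U_z\qquad\text{and}\qquad V(n\cons w)\phi\equiv V(w)\big(\lambda y.\,U_s(n,w,y)\phi\big). \]
Equational induction proves $\Gamma,w\vdash V(w)=\lambda\phi.\phi(r(w))$.
\end{proof}

So $J$ is essentially surjective and full, as well as faithful, and we have proved our main result about the calculus.

\begin{theorem}\label{main}
For every base, the term model $\cS(T_0)$ is equivalent to $\LK(\Def(T))$. In particular, the term model over a small arithmetic universe $\cA$ is $\LK(\cA^+)$, and its overt discrete objects form $\cA^+$.\qed
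\end{theorem}

\begin{corollary}\label{conjecture}
A small arithmetic universe $\cA$ is the category of overt discrete objects of some model of the calculus iff $\Pi_2$-induction proves no new coherent sequents over $\cA$. This holds for $\Rec$, but not for $\Def(\IS1)$ or for the initial arithmetic universe.
\end{corollary}

\begin{proof}
If there are no new sequents then $\cA^+\simeq\cA$, and the term model will do. Conversely, a model with overt discrete objects $\cA$ interprets the calculus over $\cA$, so by Lemma~\ref{henkin} every coherent consequence of $T$ holds in $\cA$.

The actual sets and functions named by $\Rec$ form a model of $T$, and a sequent holds in $\Rec$ iff it is true there. On the other hand, for any $\cA$, $T$ contains $\IS2$ on the sort $\N$, so it proves that Ackermann's function is total. This is a coherent sequent. It fails in $\Def(\IS1)$, because the provably total recursive functions of $\IS1$ are primitive recursive \cite{Par70}. It therefore also fails in the initial arithmetic universe.
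\end{proof}

\begin{remark}
Maietti and Vickers \cite{MV12} showed that every arithmetic universe admits induction for an implication $\sigma(n)\to\tau(n)$. What makes the difference here is the quantifier $\forall\vec x$, which $\lambda$-abstraction puts inside the induction hypothesis.
\end{remark}

\section{Provable and computable spaces}\label{s:rec}

From now on $\cS$ is the term model of the pure calculus, which is the free model of \cite{Tay06}. By Theorem~\ref{free}, its interpretation in $\LK(\Rec)$ is induced by the functor $\Def(\IS2)\to\Rec$ that takes a formula to the set that it defines.

\begin{theorem}\label{strength}
$\cS$ is equivalent to $\LK(\Def(\IS2))$. Its maps $\N\to\N$ denote exactly the multiply recursive functions, and $\cS\to\LK(\Rec)$ is neither full nor faithful. After adding a set $\Theta$ of true $\Pi_2$-sentences as axioms, the interpretation is an equivalence iff $\IS2+\Theta$ proves all true $\Pi_2$-sentences. No r.e.\ set $\Theta$ achieves this.
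\end{theorem}

\begin{proof}
The first part is Theorem~\ref{main}. By Lemma~\ref{discrete}, the maps $\N\to\N$ denote the provably total recursive functions of $\IS2$. These are the multiply recursive functions, that is, the levels below $\omega^\omega$ of the fast growing hierarchy \cite{Par70,FW98}. They do not exhaust the total recursive functions, so the interpretation is not full. The proposition ``$\IS2$ is inconsistent'' denotes $\bot$, but is not equal to $\bot$ in $\cS$, by G\"odel's second incompleteness theorem.

If $\IS2+\Theta$ proves all true $\Pi_2$-sentences then $\Def(\IS2+\Theta)=\Rec$. Conversely, any such sentence says that some map $\N\to\Sigma$ denotes $\top$, so it is provable if the interpretation is faithful. The set of these sentences is not r.e.
\end{proof}

\begin{remark}
Taylor requires computations to be given by programs, up to provable equivalence. However, he takes the axioms for bases and matrices to be inherited from the classical spaces \cite[\S17]{Tay06}. That makes them true, whereas the calculus needs them to be derivable. Theorem~\ref{strength} says exactly what kind of proof is required.
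\end{remark}

Nevertheless, his claim that classical data can be imported without any such proof is correct, provided that we are willing to change the basis.

\begin{lemma}\label{chase}
Consider a finite theory with axioms $\alpha(\vec x)\to\exists\vec y.\,\gamma(\vec x,\vec y)$, where $\alpha$ and $\gamma$ are conjunctions of atomic formulae. Let $\fM$ be a model of it in $\Rec$, with each sort interpreted as $\N$. Then $\fM$ is isomorphic in $\Rec$ to the interpretation of a model in $\Def(\IS1)$.
\end{lemma}

\begin{proof}
We make the witnesses into partial operations and take a free model, cf.\ \cite{PV07}. For each axiom adjoin symbols $\vec f$. Interpret them in $\fM$ by partial recursive functions that are defined exactly where $\alpha$ holds, and return witnesses there. Treat the original function symbols in the same way, with $\alpha\equiv\gamma\equiv\top$. Let $W$ be the set of closed terms built from all of these symbols and the numerals. Generate a relation $\sim$, which interprets equality, and the relations of the theory on $W$ by these rules:
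\begin{enumerate}[label=(\roman*)]
\item every true atomic sentence in the original symbols and numerals holds, as does $f(\vec k)\sim l$ whenever $f(\vec k)$ has the value $l$ in $\fM$;
\item $\sim$ is symmetric and transitive, and the relations respect it;
\item from $\vec t\sim\vec t\,'$ and $\alpha(\vec t)$, infer $\vec f(\vec t)\sim\vec f(\vec t\,')$ and $\gamma(\vec t,\vec f(\vec t))$.
\end{enumerate}
Choose any $\Sigma_1$-formula that enumerates (i). Derivability is then $\Sigma_1$, and $\IS1$ proves that it is closed under (ii) and (iii), by concatenating derivations. So $(W,\sim)$ is a model in $\Def(\IS1)$. No property of the enumeration is used in that proof.

Now we argue externally. By induction on derivations, every derived statement has all of its terms defined in $\fM$ and is true there. Conversely, if $t$ has the value $l$ then $t\sim l$, by induction on $t$. For if $t=f(\vec t)$ with $\vec t\sim\vec k$, then $\alpha(\vec k)$ and $f(\vec k)\sim l$ hold by (i), and $f(\vec k)\sim f(\vec t)$ by (iii). Hence the inclusion of the numerals is a computable isomorphism $\fM\to(W,\sim)$.
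\end{proof}

\begin{theorem}\label{import}
Any diagram of computably based locally compact locales and computable maps that has finitely many objects, arrows and commutativity conditions is computably isomorphic to the interpretation of such a diagram in $\cS$. In particular, $\cS\to\LK(\Rec)$ is essentially surjective.
\end{theorem}

\begin{proof}
We have to describe diagrams of frames by a theory of the kind in the Lemma. In any arithmetic universe, let $(B,\sqsubseteq,0,+)$ be a preorder with a least element and binary joins. Its ideals form a retract $\mathrm{Idl}\,B$ of $\Pw B$, and $\mathrm{Idl}(B\times C)\cong\mathrm{Idl}\,B\times\mathrm{Idl}\,C$. By Lemma~\ref{finitary}, morphisms $h:\mathrm{Idl}\,B\to\mathrm{Idl}\,C$ correspond to the relations $c\in h({\downarrow}b)$ that are upper in $b$ and ideals in $c$, and they compose as relations. The lattice operations are the relations
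\[ \top,\qquad c\sqsubseteq0,\qquad c\sqsubseteq b\land c\sqsubseteq b',\qquad c\sqsubseteq b+b'. \]

Take one such preorder and an idempotent relation for each object of the diagram, and a relation for each arrow. Idempotence, distributivity, the homomorphism laws and commutativity are finitely many equations between relational composites. They therefore have the required form, as do the axioms for the preorders and relations themselves. A model of this theory presents a diagram of frames, and arithmetic functors respect this.

Every frame over $\Rec$ is a retract of $\Pw\N\cong\mathrm{Idl}(\List\N,\subset)$, so the given diagram is presented by a model whose sorts are $\List\N\cong\N$. Lemma~\ref{chase} yields a diagram over $\Def(\IS1)$, and so one over $\Def(\IS2)$.
\end{proof}

For example, a total recursive function that grows too fast for $\IS2$ is still definable, but on a type that the calculus cannot prove to be isomorphic to $\N$.

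\medskip

Our constructions are also computable in \emph{arbitrary} matrices. An \df{effective quasi-Polish space} is, up to computable homeomorphism, a lightface $\Pi^0_2$ subspace of the powerset $\mathcal P\N$ with the Scott topology. (These are called precomputable quasi-Polish in \cite{BPS20}.) Such subspaces are the equalisers of pairs of enumeration operators, and the computable maps between them are the restrictions of enumeration operators.

De Brecht \cite{dB26} calls an internal category in these spaces and maps an \df{effective quasi-Polish category}. He constructs them for overt discrete and for compact Hausdorff spaces, and leaves it open whether there is one of locally compact spaces that is a model of ASD.

\begin{theorem}\label{uniform}
There is an effective quasi-Polish category that is equivalent to the category of countably based locally compact sober spaces. It is a model, all of whose operations are computable, and its computable points form $\LK(\Rec)$.
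\end{theorem}

\begin{proof}
The objects are the matrices $e\subset\List\N\times\N$ that are idempotent and for which $(\N,e)$ is distributive. The morphisms are the triples $(h,e,e')$ in which $h=e\cdot h\cdot e'$ is the matrix of a homomorphism. Each of these conditions is an equation between formulae that are positive in the matrices. By Lemma~\ref{finitary}, such formulae are enumeration operators. So both spaces are $\Pi^0_2$, and source, target, identity and composition are computable.

Countable sets form an arithmetic universe, over which every continuous lattice is a retract of $\Pw\N$. The points therefore form a category equivalent to $\LK$ of this universe, which is a model by Theorem~\ref{model}. It is dual to the countably based distributive continuous lattices, and so equivalent to the stated category of spaces \cite{HL78}. The computable points are the r.e.\ matrices.

It remains to observe that each operation is given by a positive formula, once the index sets built from $\N$ by $+$, $\times$ and $\List$ have been coded in $\N$.
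\begin{enumerate}
\item Products, projections and pairing are $G[e]$, $\iota$, $\kappa$ and $u$ from Lemma~\ref{coproduct}.
\item The frame of $\Sigma^X$ splits $\Phi\mapsto\Phi\cdot e$. Evaluation and transposition use the two formulae in Lemma~\ref{points}, as does the passage between operators and maps of locales in Corollary~\ref{embed}.
\item The frame of $\{X\mid E\}$ splits the operator $E$, which also serves for $\Sigma^i$ and $I$. The homomorphism for $\admit a$ is $\Sigma^a\cdot I$, and that for $\focus P$ is the transpose of $P$.
\item From an object with its $\exists$ and $=$, Lemma~\ref{nonew} computes $\sim$ and the isomorphism with $\D Q$. We present $\Pw Q$ and $\Pw(\List Q)$ by the idempotents that saturate under $\sim$ and $\sim^*$. Recursion is then given by Lemmas \ref{recursion} and~\ref{lists}.\qedhere
\end{enumerate}
\end{proof}

\section{Beyond local compactness}\label{s:omega}

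By Theorem~\ref{strength}, something infinitary is needed to capture computable topology exactly. A single rule is enough, and it also accounts for the contexts.

\begin{definition}
The \df{$\omega$-calculus} is the pure calculus together with the following rule: from $\Gamma\vdash a(k)=b(k)$ for each numeral $k$, infer $\Gamma,n:\N\vdash a(n)=b(n)$. The morphisms of its \df{category of contexts} are the substitutions that derivably satisfy the hypotheses of the target, modulo derivable equality.
\end{definition}

An enumeration operator $c$, with a chosen $\Sigma_1$-formula for its matrix, may be read as a term $\Sigma^\N\to\Sigma^\N$.

\begin{lemma}\label{omegacomplete}
For enumeration operators $c,d,c',d'$, the $\omega$-calculus derives
\[ \xi:\Sigma^\N,\ c\xi=d\xi\ \vdash\ c'\xi=d'\xi \]
iff every $x\subset\N$ with $cx=dx$ satisfies $c'x=d'x$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{sound} applies equally to $\LK(\Set)$. The $\omega$-rule is sound there, since an $\N$-indexed family of homomorphisms is determined by its members. Taking $\Delta=1$ gives one direction.

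Suppose that the judgement is not derivable, and call its context $\Gamma$. By the $\omega$-rule there is a numeral $k_0$ for which $(\Gamma;c'\xi k_0,d'\xi k_0)$ is a condition in the sense of Lemma~\ref{henkin}, after exchanging $c'$ and $d'$ if necessary. We extend it using step (i) and this variant of (ii): if $\Gamma\vdash\alpha\leq\beta\lor\exists n.\rho(n)$ then $(\Gamma;\alpha\land\rho(k),\beta)$ is a condition for some numeral $k$. Otherwise the $\omega$-rule would give $\alpha\land\exists n.\rho(n)\leq\beta$, and so $\alpha\leq\beta$.

Form a chain that treats all of the positive formulae in $\xi$, define truth as before, and let $x\equiv\{k\mid\xi k\text{ is true}\}$. Each proposition $c\xi k$ has the form $\exists\ell\,y.\,(t(\ell,k,y)=0)\land(\ell\subset\xi)$ with $t$ primitive recursive. It is true iff it has a true numerical instance, that is, iff $k\in cx$. The same goes for the other three operators. Hence $cx=dx$, but $k_0\in c'x\setminus d'x$.
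\end{proof}

\begin{theorem}\label{omega}
The term model of the $\omega$-calculus is equivalent to the category of computably based locally compact locales and computable maps. Its category of contexts is equivalent to that of all effective quasi-Polish spaces and computable maps.
\end{theorem}

\begin{proof}
Lemma~\ref{omegacomplete}, for constant operators, says that the derivable coherent sequents are the true ones. So Proposition~\ref{K} holds with $\Rec$ in place of $\Def(T)$. The new rule forms no types or terms, so Section~\ref{s:normal} applies unchanged, and the term model is $\LK(\Rec)$.

Next, every context is isomorphic to one of the form $(\xi:\Sigma^\N,\ c\xi=d\xi)$. First combine its variables into one, $x:X$. Using $\focus$, replace this by a variable of type $\Sigma^{\Sigma^X}$ with the hypothesis that it be prime. This type is a retract of $\Sigma^\N$, so we may replace the variable again by $\xi:\Sigma^\N$ with a hypothesis $e\xi=\xi$. By Lemma~\ref{tame}, each hypothesis $a=b$ is equivalent, given the earlier ones, to $U_a=U_b$. This is an equation between standard terms whose type is a retract of $\Sigma^\N$, so it is equivalent to one between enumeration operators. Finitely many of these combine into one, since $\Sigma^\N\times\Sigma^\N\cong\Sigma^\N$.

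Take such a context to the subspace $\{x\mid cx=dx\}$ of $\mathcal P\N$. Every effective quasi-Polish space arises in this way. Any term $t:\Sigma^\N$ in the context is equal there to $\lambda n.\,U_t(\lambda\zeta.\zeta n)$, which is an enumeration operator. By Lemma~\ref{omegacomplete}, an operator defines a morphism of contexts iff it takes the one subspace into the other. By the same lemma, two operators define the same morphism iff they agree on the subspace.
\end{proof}

\begin{remark}
Baire space is thus a context, although it is not a type. The theorem does not provide exponentials $\Sigma^\Gamma$ for general contexts, and cannot do so, since the topology of a quasi-Polish space is itself quasi-Polish only in the locally compact case (see \cite[\S2]{dB26}). An extension of ASD that had these exponentials would admit more induction hypotheses, and its strength would have to be measured afresh.
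\end{remark}

{\small\raggedright
}

\end{document}
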